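\documentclass[twoside]{amsart}

\usepackage{latexsym,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Kitt}{Kitt}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ann}{ann}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\KK}{{\mathbb K}}

\begin{document}

\title[Residual intersections and Koszul--Fitting ideals]
{Residual intersections \\ that are not Koszul--Fitting ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}. Primary 13C40;
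Secondary 13D02, 13H10.}

\begin{abstract}
We disprove the conjecture of Bou\c{c}a and Hassanzadeh that every residual
intersection in a Cohen--Macaulay ring is a Koszul--Fitting ideal. The
conjectured equality, required of an ideal and of its large subideals, is shown
to characterize the weak residual $S_2$ property. In general the
Koszul--Fitting ideal contains a fixed power of every element of the residual
intersection, and we determine the best exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a local Cohen--Macaulay ring and let $I$ be a proper ideal of height
$g$. A proper ideal $J=\fa:I$ is an {\it $s$-residual intersection} of $I$ if
$\fa\subset I$ is generated by $s$ elements $a_1,\ldots,a_s$ and
$\hgt J\geq s$. Let $\KK_*$ be the Koszul algebra on $n$ generators of $I$, and
lift each $a_i$ to $\KK_1$. These lifts and the Koszul cycles generate a
subalgebra of $\KK_*$. Its component in $\KK_n\simeq R$ is the {\it
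Koszul--Fitting ideal} $\Kitt(\fa,I)$ of V.~Bou\c{c}a and S.~H.~Hassanzadeh
\cite{BH}. It lies between the Fitting ideal $\Fitt_0(I/\fa)$ and $J$, and it
coincides with the `disguised residual intersection' of \cite{Ha,HN}.

Residual intersections go back to M.~Artin and M.~Nagata \cite{AN}. Their
Cohen--Macaulayness has been derived from depth conditions on the Koszul
homology of $I$ \cite{Hu,HVV,Ha,CNT} and from depth conditions on the powers of
$I$ \cite{U}. Their generators are harder to find, and the Koszul--Fitting ideal
was introduced to supply them. The equality $\Kitt(\fa,I)=J$ is proved in
\cite{BH} when $I/\fa$ is cyclic, when $s\leq g+1$, and when $I$ satisfies the
sliding depth condition ${\rm SD}_1$, hence when $I$ is strongly
Cohen--Macaulay. Bou\c{c}a and Hassanzadeh conjectured that no hypothesis is
needed \cite[Conjecture 5.7]{BH}: {\it In a Cohen--Macaulay ring,
$\Kitt(\fa,I)=\fa:I$ for every $s$-residual intersection $\fa:I$.}

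Two standard conditions enter our results. The ideal $I$ satisfies $G_c$ if
$\mu(I_\fp)\leq\hgt\fp$ for all primes $\fp\supset I$ of height less than $c$,
where $\mu$ is the minimal number of generators. An $i$-residual intersection
$K$ of $I$ is {\it geometric} if $\hgt(I+K)\geq i+1$, and $I$ is {\it weakly
$c$-residually $S_2$} if $R/K$ satisfies Serre's condition $S_2$ for every
geometric $i$-residual intersection $K$ with $i\leq c$ \cite{CEU}.
Y.~Tarasova \cite{T} studied the generators of $J$ for weakly $(s-2)$-residually
$S_2$ ideals satisfying $G_s$. As far as we know the equality $\Kitt(\fa,I)=J$ in
that setting is due to her, and we make no claim to it. A list of known cases is
given in \cite[2.3]{HV}.

In this paper we settle the conjecture in the negative and find what holds in
its place. It fails for every pair $(g,s)$ with $s\geq g+2$, that is, for every
pair left open in \cite{BH}, and it fails in every local Cohen--Macaulay ring of
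dimension at least four. On the other hand, if $s>g$ then
$u^{s-g}\in\Kitt(\fa,I)$ for all $u\in J$, and no smaller exponent works in
general (see Corollaries~\ref{powers} and \ref{sharp}). We also identify the
cause of the failure: an ideal with $G_c$ is weakly $(c-1)$-residually $S_2$ if
and only if, for all $s\leq c+1$, the conjecture holds for the $s$-residual
intersections of those subideals that agree with it in codimension $s-2$ (see
Theorem~\ref{main}). The closing examples include a monomial ideal in four
variables and the ideal of a Segre variety.

Our starting point is an argument of A.~Corso and C.~Polini
\cite[proof of 2.4]{CP}. From depth conditions on the powers of $I$ they deduce
that the higher Koszul homology of a minimal reduction has associated primes only
where the reduction equals $I$, and hence is annihilated by $I$. (A related
annihilation result is \cite[5.6]{HN}.) We apply this argument first to the
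Koszul homology of $\fa$, and then to a sequence of homology classes which
obstruct membership in $\Kitt(\fa,I)$.

\section{The main result}

The proof of Theorem~\ref{main} requires a way of placing elements in a
Koszul--Fitting ideal and a way of excluding them. These are
Lemmas~\ref{lifting} and \ref{obstruction}. We begin with notation and some
known facts.

Throughout, $(R,\fm)$ is a local Cohen--Macaulay ring, modules are finitely
generated, $I$ is a proper ideal of height $g$, and the unit ideal has infinite
height. Generating sets need not be minimal. We allow $i$-residual intersections
$K=\fc:I$ with $i<g$. In that case $\fc\supset KI$ is a complete intersection of
height $i$, so $K=\fc$. Thus every $I$ satisfies $G_g$ and is weakly
$(g-1)$-residually $S_2$.

The ideal $\Kitt(\fa,I)$ is independent of the generators and lifts used to
define it \cite[1.1]{BH}. We therefore write
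$I=(a_1,\ldots,a_s,b_1,\ldots,b_m)$ and $\KK_*=\bigwedge(F_a\oplus F_b)$, where
$F_a$ has basis $e_1,\ldots,e_s$ and $F_b$ has basis
$\epsilon_1,\ldots,\epsilon_m$. In terms of contractions with the dual basis,
the differential is
\[
\partial=\partial_a+\partial_b,\qquad
\partial_a=\sum a_ie_i^*,\qquad \partial_b=\sum b_j\epsilon_j^*.
\]
We say that the elements of $\bigwedge^iF_a\otimes\bigwedge F_b$ have {\it
weight} $i$. So $\partial_a$ lowers the weight by one and $\partial_b$ preserves
it. Put $\epsilon=\epsilon_1\cdots\epsilon_m$ and lift $a_i$ to $e_i$. By
definition, $\Kitt(\fa,I)$ is generated by the coefficients with which the
monomials $e_{i_1}\cdots e_{i_l}\epsilon$ occur in cycles. Contractions
anticommute with $\partial$, so they take cycles to cycles. Contracting with
$e_{i_1}^*,\ldots,e_{i_l}^*$ we obtain
\begin{equation}\label{kitt}
\Kitt(\fa,I)=\{\,r\in R \mid r\epsilon \text{ is the weight zero component of a
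cycle in } \KK_m\,\}.
\end{equation}
The cycles $\partial(e_i\epsilon)$ show that $\fa\subset\Kitt(\fa,I)$.

The first lemma collects the standard results that we need.

\begin{Lemma}\label{facts}
Let $N$ be an $R$-module.
\begin{itemize}
\item[$(a)$] Suppose that $R$ is Gorenstein, that $I$ satisfies $G_c$, and that
$\depth R/I^j\geq\dim R/I-j+1$ for $1\leq j\leq c-g+1$. Then $R/K$ is
Cohen--Macaulay for every $i$-residual intersection $K$ of $I$ with $i\leq c$.

\item[$(b)$] If $N$ is free of rank $\rho\geq h$ at every prime of height at most
$h$, then there is a map $R^{\rho-h}\rightarrow N$ which is split injective at
all these primes.

\item[$(c)$] Let $\fb$ be an ideal and $\rho\geq0$. Put
$\beta(\fp)=\hgt\fp+\rho$ if $\fp\supset\fb$, and $\beta(\fp)=\hgt\fp+\rho+1$
otherwise. Suppose that $N$ is generated by $r$ elements and that
$\mu(N_\fp)\leq\beta(\fp)$ whenever $\hgt\fp<c$. Then $N$ has generators
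$n_1,\ldots,n_r$ such that
\[
\mu\bigl((N/(n_1,\ldots,n_i))_\fp\bigr)\leq\max\{0,\beta(\fp)-i\}
\]
whenever $\hgt\fp<c$ and $0\leq i\leq r$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part $(a)$ is \cite[2.9]{U}. Part $(b)$ is the theorem on basic elements,
applied $\rho-h$ times; see \cite{EE} and \cite{Br}.

Part $(c)$ is the usual general position argument, as in \cite{AN,U}. Suppose
that the generators $n_1,\ldots,n_r$ satisfy the bounds up to some $i<r$, and let
$N'=N/(n_1,\ldots,n_i)$. Consider the primes $\fp$ of height less than $c$ with
$\mu(N'_\fp)=\beta(\fp)-i>0$. If $\nu$ is this common value, then $\fp$ is
minimal over $\Fitt_{\nu-1}(N')+\fb$ or over $\Fitt_{\nu-1}(N')$, according as
it contains $\fb$ or not. So there are finitely many such primes
$\fp_1,\ldots,\fp_l$, and we order them so that none contains an earlier one.
Treat them in turn. If $n_{i+1}$ vanishes in $N'\otimes\kappa(\fp_j)$, then some
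$n_h$ with $h>i+1$ does not, and we add $xn_h$ to $n_{i+1}$, where
$x\in\fp_1\cdots\fp_{j-1}\setminus\fp_j$. At the end $n_{i+1}$ is nonzero in every
$N'\otimes\kappa(\fp_j)$, which gives the bound for $i+1$.
\end{proof}

The following familiar situation (compare \cite[1.7]{U}) will occur twice.

\begin{Remark}\label{remark}
Let $K=\fc:I$ be a geometric $i$-residual intersection, and assume that the
associated primes of $R/\fc$ have height at most $i$. At each of them $I$ or $K$
is the unit ideal, so $K\cap I=\fc$. Since $R/K$ embeds in a direct sum of copies
of $I/\fc$, its associated primes have height exactly $i$ and do not contain $I$.
They are the only primes of height at most $i$ in the support of $I/\fc$. Hence
an element $a\in I$ is regular on $R/K$ if and only if
$\hgt((\fc,a):I)\geq i+1$, and then $\fc:a=K$.
\end{Remark}

We next bound the associated primes of Koszul homology. The first half of the
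proof follows \cite{U,CEU}. The second half is an inductive form of the
annihilation argument of \cite{CP}.

\begin{Lemma}\label{associated}
Let $c\geq0$, and assume that $I$ satisfies $G_c$ and is weakly
$(c-1)$-residually $S_2$. Let $\fa\subset I$ be generated by $s\geq c$ elements,
with $\hgt(\fa:I)\geq c$. Then $\fa$ has generators $a_1,\ldots,a_s$ such that,
for all $q\leq c$, the associated primes of $H_{s-q}(a_1,\ldots,a_s)$ have height
at most $q$.
\end{Lemma}

\begin{proof}
Choose the generators by Lemma~\ref{facts}$(c)$, with $N=\fa$, $\fb=I$ and
$\rho=0$. Put $\fa_i=(a_1,\ldots,a_i)$ and $K_i=\fa_i:I$. Then
\begin{equation}\label{heights}
\hgt K_i\geq\min\{i,c\}\ \text{ for all } i,\qquad
\hgt(I+K_i)\geq i+1\ \text{ for } i<c.
\end{equation}

\noindent\underline{\it Step {\rm 1:}} we show by induction on $i\leq c$ that the
associated primes of $R/\fa_i$ have height at most $i$. This holds for $i=0$
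because $R$ is Cohen--Macaulay. Assume it for some $i<c$. If $K_i=R$, then
$\fa_{i+1}=\fa_i$ and we are done. Otherwise (\ref{heights}) and
Remark~\ref{remark} show that $a_{i+1}$ is regular on $R/K_i$ and that
$K_i\cap\fa_{i+1}=\fa_i$. So there is an exact sequence
\[
0\rightarrow K_i/\fa_i\longrightarrow R/\fa_{i+1}\longrightarrow
R/(K_i,a_{i+1})\rightarrow0.
\]
The module on the left is contained in $R/\fa_i$. The ideal $K_i$ is unmixed of
height $i$ and $R/K_i$ satisfies $S_2$, so the associated primes of the module on
the right have height $i+1$. This completes the induction.

\smallskip

\noindent\underline{\it Step {\rm 2:}} write $H^q_i=H_{i-q}(a_1,\ldots,a_i)$,
which is zero unless $0\leq q\leq i$. We show by induction on $i\leq s$ that, for
all $q\leq c$, the associated primes of $H^q_i$ have height at most $q$. Step 1
covers the case $q=i$, and in particular the case $i=0$. To pass from $i$ to $i+1$
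we may thus assume $q\leq\min\{i,c\}$.

An associated prime $\fp$ of $H^{q-1}_i$ has height at most $q-1$, so
$I_\fp=(\fa_i)_\fp$ by (\ref{heights}). Since $\fa_i$ annihilates $H^{q-1}_i$,
the submodule $IH^{q-1}_i$ vanishes at every such $\fp$, and hence is zero. In
particular $a_{i+1}H^{q-1}_i=0$, and the long exact sequence of Koszul homology
gives an exact sequence
\[
0\rightarrow H^{q-1}_i\longrightarrow H^q_{i+1}\longrightarrow H^q_i.
\]
The assertion for $H^q_{i+1}$ follows.
\end{proof}

Lemma~\ref{lifting} contains the central computation. It constructs a cycle one
weight at a time. The first $t$ steps are given by a formula, and the remaining
obstructions vanish because they do so wherever the two ideals agree.

\begin{Lemma}\label{lifting}
Let $\fa=(a_1,\ldots,a_s)\subset I$, let $J=\fa:I$, and let $t\geq1$. Assume that,
for $i\geq t$, no associated prime of $H_i(a_1,\ldots,a_s)$ contains $J$. Then
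$u^t\in\Kitt(\fa,I)$ for every $u\in J$.
\end{Lemma}

\begin{proof}
Choose $w_j\in F_a$ with $\partial w_j=ub_j$, and let $y_i$ be the component of
weight $i$ of the product $(\epsilon_1-w_1)\cdots(\epsilon_m-w_m)$. The
antiderivation $\partial_a+u\partial_b$ kills each factor, hence the product.
Therefore
\[
\partial_ay_{i+1}+u\,\partial_by_i=0\qquad\text{for all } i.
\]
It follows that $z=\sum_{i=0}^tu^{t-i}y_i\in\KK_m$ has weight zero component
$u^t\epsilon$, and that $\partial z=\partial_by_t$ has weight $t$.

Now let $z\in\KK_m$ be any element whose weight zero component is $u^t\epsilon$,
and suppose that $\partial z$ has no component of weight less than $i$, where
$i\geq t$. Let $v$ be the component of weight $i$ of $\partial z$. From
$\partial\partial z=0$ we get $\partial_av=0$, so $v$ defines a class
\[
[v]\in H_i(a_1,\ldots,a_s)\otimes\textstyle\bigwedge F_b.
\]
We claim that $[v]=0$. By hypothesis it suffices to check this at primes
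$\fp\not\supset J$. There $I_\fp=\fa_\fp$, so we can find $w'_j\in(F_a)_\fp$ with
$\partial w'_j=b_j$. Let $\sigma$ be the algebra automorphism of $(\KK_*)_\fp$
which fixes $F_a$ and sends $\epsilon_j$ to $\epsilon_j+w'_j$. Then
$\sigma\partial=\partial_a\sigma$, as one checks on the generators. Moreover
$\sigma$ changes an element of a given weight only by terms of higher weight.
Hence $v$ is the component of weight $i$ of
$\sigma\partial z=\partial_a\sigma z$, and so it is a $\partial_a$-boundary over
$R_\fp$. This proves the claim.

Write $v=\partial_av'$, with $v'\in\KK_m$ of weight $i+1$. Then $z-v'$ still has
weight zero component $u^t\epsilon$, and $\partial(z-v')$ has no component of
weight less than $i+1$. Weights are at most $s$, so after finitely many steps we
reach a cycle. Now apply (\ref{kitt}).
\end{proof}

\begin{Lemma}\label{obstruction}
If $\fa\subset I$ and $I/\fa$ is not cyclic, then
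$I\cdot\Kitt(\fa,I)\subset\fm\fa$.
\end{Lemma}

\begin{proof}
Choose $b_1,\ldots,b_m$ so that they minimally generate $I/\fa$; thus $m\geq2$.
Let $r\in\Kitt(\fa,I)$. Since $r\in\fa:I\subset\fm$, we have
$r\fa\subset\fm\fa$, and by symmetry it remains to prove $rb_2\in\fm\fa$. Take a
cycle as in (\ref{kitt}) and contract it with
$\epsilon_3^*,\ldots,\epsilon_m^*$. Up to sign, the result is a cycle
\[
r\epsilon_1\epsilon_2+w_1\epsilon_1+w_2\epsilon_2+w,
\qquad w_1,w_2\in F_a,\quad w\in\textstyle\bigwedge^2F_a.
\]
Apply $\partial$. The coefficient of $\epsilon_1$ and the component in $F_a$ give
\[
rb_2=\partial w_1,\qquad b_1w_1+b_2w_2=\partial w\in\fa F_a.
\]
By the minimality of the $b_j$, the second equation forces $w_1\in\fm F_a$. The
first then gives $rb_2\in\fm\fa$.
\end{proof}

We can now prove the main result. Its last assertion measures how far the
equality can fail beyond the range covered by $(b)$.

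\begin{Theorem}\label{main}
Let $R$ be a local Cohen--Macaulay ring, let $c\geq0$, and let $I$ be a proper
ideal satisfying $G_c$. The following conditions are equivalent:
\begin{itemize}
\item[$(a)$] $I$ is weakly $(c-1)$-residually $S_2$;

\item[$(b)$] $\Kitt(\fa,L)=\fa:L$ whenever $s\leq c+1$, $L\subset I$ is an ideal
with $\hgt(L:I)\geq s-1$, and $\fa:L$ is an $s$-residual intersection of $L$.
\end{itemize}
Suppose that they hold. Let $L\subset I$ satisfy $\hgt(L:I)\geq c$, and let
$J=\fa:L$ be an $s$-residual intersection with $s\geq c+1$. Then
$u^{s-c}\in\Kitt(\fa,L)$ for every $u\in J$.
\end{Theorem}

\begin{proof}
Assume $(a)$. We first prove the last assertion. Since $\fa:I$ contains
$J\cdot(L:I)$, it has height at least $c$. Choose generators of $\fa$ as in
Lemma~\ref{associated}. For $i\geq s-c$ the associated primes of
$H_i(a_1,\ldots,a_s)$ have height at most $c<s$, so they do not contain $J$.
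Lemma~\ref{lifting}, applied to $\fa\subset L$ with $t=s-c$, gives the assertion.

If $1\leq s\leq c+1$, we may replace $c$ by $s-1$ in this argument, and we obtain
$\fa:L\subset\Kitt(\fa,L)$. If $s=0$, the same inclusion follows directly from
Lemma~\ref{lifting} with $t=1$. The opposite inclusion always holds, so $(b)$ is
proved.

Conversely, suppose that $(a)$ fails. Let $K=\fc:I$ be a geometric $i$-residual
intersection such that $R/K$ does not satisfy $S_2$, with $i\leq c-1$ as small as
possible. Then $I$ is weakly $(i-1)$-residually $S_2$. By Lemma~\ref{associated},
with $s$, $c$ and $q$ all equal to $i$, the associated primes of $R/\fc$ have
height at most $i$. So Remark~\ref{remark} applies: $K$ is unmixed of height $i$,
there is an element $a\in I$ regular on $R/K$, and $\fc:a=K$.

The ring $R/K$ satisfies $S_1$ but not $S_2$. Hence there is a prime
$\fp\supset K$ with $\hgt\fp\geq i+2$ and $\depth(R/K)_\fp=1$. Choose $v\in\fp$
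regular on $R/K$, and a minimal prime $\fq\subset\fp$ of $(K,v)$. Then
$\hgt\fq=i+1$, and both $\fp$ and $\fq$ are associated to $R/(K,v)$.

Put $\fc'=(\fc,va)$. By Remark~\ref{remark}, $\hgt(\fc':I)\geq i+1$. Because
$\fc:a=K$, multiplication by $a$ embeds $R/(K,v)$ in $I/\fc'$. So there are
$b_1,b_2\in I$ with $\fc':b_1=\fp$ and $\fc':b_2=\fq$. The two submodules of
$I/\fc'$ that they generate have no associated prime in common, so their sum is
direct. Choose $u\in\fp\setminus\fq$ and set
\[
L=(\fc',b_1,b_2),\qquad \fa=(\fc',ub_2),\qquad s=i+2\leq c+1.
\]
Then $\hgt(L:I)\geq s-1$, the ideal $\fa$ is generated by $s$ elements, and
\[
L/\fa\simeq R/\fp\oplus R/(\fq,u).
\]
Thus $\fa:L=(\fq,u)$ is an $s$-residual intersection of $L$, and $L/\fa$ is not
cyclic. As $ub_2\notin\fc'$, Nakayama's lemma gives $ub_2\notin\fm\fa$. By
Lemma~\ref{obstruction}, the element $u$ of $\fa:L$ is not in $\Kitt(\fa,L)$.
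Hence $(b)$ fails.
\end{proof}

Each power of $I$ that satisfies the depth bound used in \cite{U,CP} lowers the
exponent by one. In the case $k=0$ below, nothing is assumed about $I$.

\begin{Corollary}\label{powers}
Let $J=\fa:I$ be an $s$-residual intersection and let $k\geq0$. If $k>0$, assume
that $R$ is Gorenstein, that $I$ satisfies $G_{g+k}$, and that
$\depth R/I^j\geq\dim R/I-j+1$ for $1\leq j\leq k$. Put $t=\max\{1,s-g-k\}$. Then
$u^t\in\Kitt(\fa,I)$ for every $u\in J$. If $t!$ is invertible in $R$, then
$J^t\subset\Kitt(\fa,I)$.
\end{Corollary}

\begin{proof}
The ideal $I$ satisfies $G_{g+k}$ and is weakly $(g+k-1)$-residually $S_2$. This
is automatic for $k=0$, and follows from Lemma~\ref{facts}$(a)$ for $k>0$. Apply
Theorem~\ref{main} with $c=g+k$ and $L=I$. The last statement follows from the
identity
\[
t!\,u_1\cdots u_t=\sum_{S\subset\{1,\ldots,t\}}(-1)^{t-|S|}
\Bigl(\sum_{i\in S}u_i\Bigr)^t. \qedhere
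\]
\end{proof}

To see that the exponent $s-g$ is optimal we prescribe the module $I/\fa$ and
make the Koszul--Fitting ideal as small as it can be. The way of turning a module
into an ideal is borrowed from W.~Bruns \cite{Br}.

\begin{Theorem}\label{realization}
Let $R$ be a local Cohen--Macaulay ring, let $M$ be an $R$-module with
$\mu(M)=m\geq2$, and suppose that $m+2\leq s\leq\hgt\ann M$. Then there are an
ideal $I$ of height two, satisfying $G_s$ and $\mu(I)=s+m$, and an ideal
$\fa\subset I$ generated by $s$ elements, such that
\[
I/\fa\simeq M\qquad\text{and}\qquad\Kitt(\fa,I)=\Fitt_0(M).
\]
In particular $\fa:I=\ann M$ is an $s$-residual intersection of $I$.
\end{Theorem}

\begin{proof}
Let $F_a=R^s$ and $F_b=R^m$. Present $M$ as the cokernel of a map
$\psi:P\rightarrow F_b$, where $P$ is free of rank $r\geq m+s-1$. At primes of
height less than $s$ the map $\psi$ is onto, so $\ker\psi$ is locally a direct
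summand of $P$ of rank $r-m$. By Lemma~\ref{facts}$(b)$ there is a map
$Q=R^{r-m-s+1}\rightarrow\ker\psi$ such that $Q\rightarrow P$ is split injective
at these primes. In particular it is injective. The module $Z=P/Q$ has projective
dimension at most one, and it is free of rank $m+s-1$ at primes of height less
than $s$. The map $\psi$ factors through $Z$.

\smallskip

\noindent\underline{\it The ideal$:$} let $C$ be the cokernel of
$\psi^*:F_b^*\rightarrow Z^*$. At primes of height less than $s$ it is free of
rank $s-1$ and agrees with $\fm C$. Apply Lemma~\ref{facts}$(c)$ to $\fm C$, with
$\fb=0$, $\rho=s-1$, $c=s$ and at least $s$ generators. Lift the first $s$
generators to $\fm Z^*$. They define a map $\chi:Z\rightarrow F_a$. Put
\[
\varphi=(\chi,\psi):Z\longrightarrow F=F_a\oplus F_b,\qquad
E={\rm coker}\,\varphi.
\]
If $\hgt\fp<s$, the cokernel of $\varphi^*_\fp$ needs at most
$\max\{0,\hgt\fp-1\}$ generators. Hence $\varphi$ is split injective at primes of
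height at most one, and
\begin{equation}\label{gs}
\mu(E_\fp)\leq\max\{1,\hgt\fp\}\qquad\text{if } \hgt\fp<s.
\end{equation}
The associated primes of $Z$ have height zero, so $\varphi$ is injective. Thus
$E_\fp$ has projective dimension at most two, and at most one if $\hgt\fp<s$.
Since $s\geq4$, it has positive depth whenever $\hgt\fp\geq2$.

Let $W\subset{\rm Spec}\,R$ be the open set where both $Q\rightarrow P$ and
$\varphi$ are split injective. Its complement has codimension at least two, so
$\Gamma(W,{\mathcal O})=R$. On $W$ the module $E$ is locally free of rank one.
Taking determinants in $0\rightarrow Q\rightarrow P\rightarrow F\rightarrow
E\rightarrow0$ shows that it is trivial there. The resulting map
$E\rightarrow\Gamma(W,{\mathcal O})=R$ is injective, because $E$ has no
associated prime outside $W$. Let $I$ be its image, and let $\fa$ be the image of
$F_a$.

By construction $I/\fa\simeq M$. Since $\varphi(Z)\subset\fm F$ we have
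$\mu(I)=s+m$, so $I$ is proper. It is the unit ideal on $W$, and $R/I$ has
projective dimension at most three; hence $2\leq\hgt I\leq3$. At a prime of
height three $R/I$ has projective dimension at most two, so such a prime is not
minimal over $I$. Therefore $\hgt I=2$, and $I$ satisfies $G_s$ by (\ref{gs}).

\smallskip

\noindent\underline{\it The cycles$:$} let $Z_m$ be the module of $m$-cycles of
$\KK_*=\bigwedge F$. The module of $1$-cycles is $Z$. We claim that the
multiplication map $\bigwedge^mZ\rightarrow Z_m$ is an isomorphism. Consider the
standard complex \cite{W}
\[
0\rightarrow D_mQ\rightarrow D_{m-1}Q\otimes P\rightarrow\cdots\rightarrow
Q\otimes\textstyle\bigwedge^{m-1}P\rightarrow\bigwedge^mP,
\]
where $D_i$ denotes a divided power. Its zeroth homology is $\bigwedge^mZ$. It is
acyclic wherever $Q\rightarrow P$ is split injective, hence at all primes of
height less than $s$. As its length is at most $m<s$, it is acyclic by the
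acyclicity lemma of Peskine and Szpiro. So $\bigwedge^mZ$ has projective
dimension at most $m\leq s-2$, and it is free at primes of height less than $s$.
It therefore has depth at least two at every prime outside $W$, and coincides
with its module of sections over $W$. The same is true of $Z_m$, which is the
kernel of a map of free modules. Locally on $W$ we have $F\simeq Z\oplus R$, with
$\partial$ the projection to $R$, and there the multiplication map is an
isomorphism. The claim follows.

By (\ref{kitt}) and the claim, $\Kitt(\fa,I)$ is the image of
$\bigwedge^m\psi:\bigwedge^mZ\rightarrow\bigwedge^mF_b\simeq R$. This image is
$\Fitt_0(M)$.
\end{proof}

\begin{Corollary}\label{sharp}
$(a)$ Let $s\geq4$. Every proper ideal $J$ of height at least $s$ in a local
Cohen--Macaulay ring is an $s$-residual intersection $\fa:I$ of a height two ideal
satisfying $G_s$, with $\Kitt(\fa,I)=J^{s-2}\neq J$.

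$(b)$ Let $g\geq0$, let $s\geq g+2$, and let $\Bbbk$ be a field. There are a local
complete intersection $\Bbbk$-algebra, regular if $g\geq2$, an $s$-residual
intersection $J=\fa:I$ of an ideal of height $g$ in it, and an element $u\in J$,
such that $u^{s-g-1}\notin\Kitt(\fa,I)$.
\end{Corollary}

\begin{proof}
For $(a)$ apply Theorem~\ref{realization} to $M=(R/J)^{\oplus(s-2)}$.

For $(b)$ we use that Koszul--Fitting ideals specialize \cite{BH}: if $a_1$ is a
nonzerodivisor, then $\Kitt(\fa/(a_1),I/(a_1))=\Kitt(\fa,I)/(a_1)$. Indeed,
$\KK_*\rightarrow\KK_*/(a_1,e_1)$ is a surjective quasi-isomorphism, hence it is
onto on cycles, and (\ref{kitt}) applies.

Put $t=s-g$. By $(a)$, the maximal ideal $\fm$ of
$\Bbbk[[x_1,\ldots,x_{t+2}]]$ is a $(t+2)$-residual intersection $\fa:I$ with
$\hgt I=2$ and $\Kitt(\fa,I)=\fm^t$. If $g\geq2$, adjoin $g-2$ power series
variables to the ring, to $I$ and to $\fa$. If $g<2$, use prime avoidance to
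arrange that the first $2-g$ of the $t+2$ generators of $\fa$ form a regular
sequence, and factor them out. In both cases we obtain an $s$-residual
intersection of an ideal of height $g$, and the quotient of the ring by the
Koszul--Fitting ideal is unchanged. Take $u=x_1$.
\end{proof}

We do not know whether the exponent in Corollary~\ref{powers} is optimal when
$k>0$, or whether the condition on $t!$ can be removed. We end by showing that the
conjecture is not rescued by taking $I$ to be monomial, by taking $I$ to be a
perfect prime ideal, or by taking the generators of $\fa$ to be general. The first
two examples depend only on Lemma~\ref{obstruction}, and can be checked by hand.

\begin{Example}\label{examples}
$(a)$ In $R=\Bbbk[[x,y,z,w]]$ consider the height two ideals
\[
I=(xz,\ yw,\ x^2w,\ y^2z,\ xw^2),\qquad
\fa=(xz,\ yw,\ x^2w+y^2z,\ xw^3).
\]
The module $I/\fa$ is generated by $b_1=x^2w$ and $b_2=xw^2$. Both are killed by
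$y$ and $z$. Modulo $\fa$ we also have
\[
xb_1\equiv-xy^2z\equiv0,\qquad wb_1=xb_2\equiv-y^2zw\equiv0,\qquad wb_2\equiv0.
\]
The cubic forms in $\fa$ are spanned by $x^2w+y^2z$ and multiples of $xz$ and
$yw$. Hence $I/\fa\simeq\Bbbk^2$, and $\fa:I=\fm$ is a $4$-residual intersection.
Setting $y=z=0$ shows that $wb_2=xw^3\notin\fm\fa$. Therefore
$w\notin\Kitt(\fa,I)$.

\medskip

$(b)$ Let $X$ be a $2\times5$ matrix of variables over a field $\Bbbk$ of
characteristic zero, and let $R=\Bbbk[X]_{(X)}$. The ideal $I=I_2(X)$ is a perfect
prime of height four, and a complete intersection on the punctured spectrum. Its
ten minors, given degree one, generate the coordinate ring $A$ of the Grassmannian
of lines in ${\mathbb P}^4$. This ring is Cohen--Macaulay of dimension seven, with
$h$-vector $(1,3,1)$. It is a direct summand of $\Bbbk[X]$, being the ring of
invariants of ${\rm SL}_2$.

Let $a_1,\ldots,a_7\in A_1$ be a system of parameters of $A$, and let
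$\fc=(a_1,\ldots,a_7)R$. Then $I^3=\fc I^2$. A complete intersection has no proper
reduction, so $I/\fc$ has finite length. Choose $u,b\in A_1$ such that $ub$ spans
$A_2$ modulo the parameters, and put $\fa=(\fc,ub)=\fc+I^2$. Then
\begin{itemize}
\item[$(1)$] $J=\fa:I$ has height ten, so it is a geometric $8$-residual
intersection;
\item[$(2)$] $u\in J$ and $\mu(I/\fa)=3$;
\item[$(3)$] $ub\notin\fc$, since $A$ is a direct summand; hence
$ub\notin\fm\fa$.
\end{itemize}
Therefore $u\notin\Kitt(\fa,I)$.

\medskip

$(c)$ Let $R=\Bbbk[[x_1,\ldots,x_s]]$, with $\Bbbk$ infinite and $s\geq4$. Let
$\fa\subset I$ be the ideals constructed in Theorem~\ref{realization} for
$M=\Bbbk^m$, where $m=s-2$. Let $\fa'$ be generated by $s$ general $\Bbbk$-linear
combinations of the $s+m$ generators of $I$. Then $\mu(I/\fa')=m$. By
semicontinuity, $I/(\fa'+\fm^2I)$ has length at most that of $I/\fa$, which is $m$.
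So $I/\fa'\simeq\Bbbk^m$ by Nakayama's lemma, and $\fa':I=\fm$. The equality
$Z_m=\bigwedge^mZ$ does not depend on the basis of $F$. Hence again
$\Kitt(\fa',I)=\Fitt_0(I/\fa')=\fm^{s-2}$.
\end{Example}

\end{document}
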